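\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pf}{\widetilde{\mathcal{P}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
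\newcommand{\td}{\mathrm{td}}

\begin{document}
\title[Polynomial relations of $1$-periods]{Polynomial relations of $1$-periods and the Kontsevich--Zagier Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Kontsevich and Zagier predicts that every relation between periods follows from the rules of integration. These rules do not allow division by $\pi$. Huber and W\"ustholz settled the case of linear relations between $1$-periods. We treat polynomial relations. Using the recently announced lower bound for the transcendence degree of period fields, we obtain the following.
\begin{enumerate}
\item Every relation of degree $d$ between $1$-periods follows from the rules after multiplication by $(2\pi i)^d$.
\item \emph{No factor is needed} if the Hodge Conjecture holds for the powers of the abelian variety involved. Periods of mixed Tate motives may then be added.
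\item In particular, the conjecture holds for the \emph{algebra generated by} logarithms, complete and incomplete integrals of all three kinds on curves of genus at most $2$, Beta values and multiple zeta values.
\end{enumerate}
The new ingredient is a structure theorem for the effective formal periods of a $1$-motive. Its proof does not use the announced results.
\end{abstract}
\maketitle

\section*{Prologue}

Two kinds of question can be asked about a list of periods. One is how many of them are algebraically independent. This line runs from Lindemann's theorem on $\pi$ through the work of Schneider, Baker and Chudnovsky to Grothendieck's conjecture on the transcendence degree. The other is how the relations that do hold can be proved. Legendre's relation and the addition theorems of Euler and Abel come from manipulating integrals. Kontsevich and Zagier \cite{KZ} conjectured that additivity, change of variables and Stokes's formula always suffice.

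For linear relations between $1$-periods both questions were answered by Huber and W\"ustholz \cite{HW}, on the basis of the Analytic Subgroup Theorem. Their answer was made algorithmic in \cite{SOW}. Products of $1$-periods lay outside the reach of that method.

In December 2026 OpenAI announced a general lower bound for the transcendence degree of period fields \cite{O1,O2}, which answers the first question for $1$-motives. It does not answer the second. The link between the two is Tannaka duality, which requires $2\pi i$ to be inverted. It is an open problem whether a proof of $2\pi i\cdot x=0$ by the rules can be turned into a proof of $x=0$; see \cite{Ay} and \cite[Sections~A.3, A.4]{HW}. This paper is about that step.

\section{Introduction}

\subsection{Relations between Periods}

A \emph{$1$-period} is the integral of a rational differential form on a curve over $\Qbar$ along a chain with algebraic boundary. Equivalently, it is a period of a $1$-motive over $\Qbar$. The abelian part of the $1$-motive attached to such an integral is the Jacobian of the curve.

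Let $\Pf^\eff$ be the algebra of \emph{effective formal periods}. It is spanned over $\Qbar$ by symbols for integrals on pairs of varieties, subject to bilinearity, change of variables and Stokes's formula. These are the relations (A), (B), (C) of \cite[Section~13.1]{HW}. We write $\varpi$ for the formal period $2\pi i$. It is \emph{not} inverted. In this language the conjecture of Kontsevich and Zagier says that
\[ \ev:\Pf^\eff\to\C \]
is injective.

By \cite[Theorem~13.3]{HW}, a $1$-period $\alpha$ has a well-defined formal counterpart $\tilde\alpha\in\Pf^\eff$. We say that an abelian variety \emph{satisfies} (H) if the Hodge Conjecture holds for all its powers. The next three statements use the announced results (O1)--(O3), which are listed in Section~\ref{ssec:input}.

\begin{thm}[See Theorems~\ref{thm:kz} and \ref{thm:tate}]\label{thm:main}
Let $\alpha_1,\dots,\alpha_r$ be periods of a $1$-motive over $\Qbar$ with abelian part $A$. Let $P\in\Qbar[X_1,\dots,X_r]$ have degree at most $d$ and satisfy $P(\alpha_1,\dots,\alpha_r)=0$.
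\begin{enumerate}
\item We have $\varpi^d\,P(\tilde\alpha_1,\dots,\tilde\alpha_r)=0$ in $\Pf^\eff$.
\item If $A$ satisfies \textup{(H)}, then $P(\tilde\alpha_1,\dots,\tilde\alpha_r)=0$ in $\Pf^\eff$.
\item If $A$ satisfies \textup{(H)}, then $\ev$ is injective on the algebra generated by the formal periods of the $1$-motive and of all effective mixed Tate motives over number fields.
\end{enumerate}
\end{thm}

Condition (H) is known in the classical cases.

\begin{cor}[See Section~\ref{ssec:classical}]\label{cor:classical}
The map $\ev$ is injective on the algebra generated by
\begin{enumerate}
\item the formal $1$-periods of all curves of genus at most $2$,
\item the formal $1$-periods of all curves whose Jacobian has complex multiplication or has Mumford--Tate group $\mathrm{GSp}_{2g}$,
\item the formal periods of all effective mixed Tate motives over number fields.
\end{enumerate}
\end{cor}

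The values of this algebra include $\pi$, logarithms of algebraic numbers, elliptic integrals of all three kinds, the Beta function at rational arguments, and multiple zeta values. The result also has a formulation without motives.

\begin{cor}[See Section~\ref{ssec:cube}]\label{cor:cube}
Let $f_1,\dots,f_r$ be holomorphic near the closed unit disc and algebraic over $\Qbar(z)$. Assume that each field $\Qbar(z,f_i)$ has genus at most $2$. Let $\Phi$ be a $\Qbar$-linear combination of products $f_{i_1}(z_1)\cdots f_{i_e}(z_e)$ with $e\leq d$. Then $\int_{[0,1]^d}\Phi=0$ if and only if
\[ \Phi=\sum_{j=1}^n\left(\frac{\partial g_j}{\partial z_j}-g_j|_{z_j=1}+g_j|_{z_j=0}\right) \]
for some $n$ and some functions $g_j$ which are holomorphic near the closed unit polydisc in $\C^n$ and algebraic over $\Qbar(z_1,\dots,z_n)$.
\end{cor}

\subsection{The Announced Results}\label{ssec:input}

For a motive $N$ over $\Qbar$ let $\td(N)$ be the transcendence degree of the field generated by its periods and $\MT(N)$ its Mumford--Tate group. Let $G_2(N)$ be the identity component of the Zariski closure of the Galois image on its $2$-adic realisation. We use the following statements from preprints of OpenAI.
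\begin{itemize}
\item[(O1)] $\td(N)\geq\dim G_2(N)$; see \cite{O1}. We need this only for sums of a $1$-motive and a mixed Tate motive.
\item[(O2)] The Mumford--Tate Conjecture holds for abelian varieties over number fields; see \cite{O2}.
\item[(O3)] The Hodge Conjecture holds for abelian varieties with complex multiplication; see \cite{O3} and the report \cite{Mi}.
\end{itemize}
These preprints are recent, and we have not checked their proofs. Our formulation of (O1) is based on the way it is used in \cite{Xi,Is}.

By Jossen \cite{Jo}, the Mumford--Tate Conjecture for a $1$-motive follows from that for its abelian part. Hence (O1) and (O2) give
\begin{equation}\tag{G}\label{eq:G} \td(F)\geq\dim\MT(F) \end{equation}
for every $1$-motive $F$ over $\Qbar$. Sections~\ref{sec:found}--\ref{sec:one} use none of (O1)--(O3). In Section~\ref{sec:kz} the inequality \eqref{eq:G} is an explicit hypothesis.

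\subsection{Method of Proof}

The closest earlier result is due to Andr\'e \cite{An3}. He showed that the motivic Galois group of a $1$-motive is its Mumford--Tate group. Together with \eqref{eq:G}, this proves that each relation becomes formal after multiplication by \emph{some} power of $\varpi$. The argument takes place in a rigid tensor category and says nothing about $\varpi$-torsion.

We work in the category of effective motives, where duals do not exist. For an abelian variety, condition (H) provides enough morphisms. Without (H) we follow the proof of Deligne's theorem on absolute Hodge classes and count the Lefschetz twists. This gives the exponent $d$.

The main step is the passage from the abelian part to the whole $1$-motive. The unipotent radical of the Mumford--Tate group imposes quadratic relations, such as the expression $\omega\zeta(u)-\eta u$ for a complete elliptic integral of the third kind. We locate all these relations in one subobject of a tensor square. By a theorem of Ayoub and Barbieri-Viale, this subobject is again a $1$-motive. The quadratic relations then become linear ones, and no division by $\varpi$ occurs.

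\subsection{What Remains Open}

We do not remove the factor $\varpi^d$ for arbitrary abelian varieties. Theorem~\ref{thm:structure} shows that any obstruction comes from the complete periods of the abelian part. Incomplete periods and periods of the third kind add nothing to it. In particular, the Hodge Conjecture for abelian varieties would now give the Kontsevich--Zagier Conjecture for the algebra generated by all $1$-periods.

\section{Foundations}\label{sec:found}

\subsection{Effective Motives}

Let $\Nc$ be the category of effective Nori motives over $\Qbar$ with rational coefficients, in the cohomological normalisation of \cite{HMS} and \cite[Appendix~A]{HW}. It is an abelian tensor category with unit $\one$. The singular realisation $H$ is a faithful exact tensor functor, and it lifts to mixed Hodge structures. We put $\Lef=H^2(\Pe^1)$.

Because $H$ is faithful and exact, a morphism factors through a subobject as soon as its realisation does. We need three further facts.

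\begin{itemize}
\item[(N1)] Let $X,Y$ be smooth and projective. The map $H^i(Y)\to H^i(X)$ induced by a cycle of codimension $\dim Y$ on $X\times Y$ is a morphism in $\Nc$. Indeed, the cycle defines a morphism of effective geometric motives \cite[Proposition~2.1.4]{Vo}. There is a tensor functor from these to $D^b(\Nc)$ compatible with singular cohomology; see \cite{Har} and \cite[Appendix~B]{HW}.
\item[(N2)] Iso-$1$-motives are anti-equivalent to a full subcategory $\Nc_1\subset\Nc$ which is closed under subquotients \emph{and extensions}; see \cite{ABV} and \cite[Section~A.2]{HW}. The Hodge realisation on $\Nc_1$ is the dual of Deligne's.
\item[(N3)] For $F\in\Nc_1$, every mixed Hodge substructure of $H(F)$ is the realisation of a subobject. This follows from Deligne's equivalence over $\C$ \cite[10.1.3]{De1}, as a semi-abelian variety acquires no new semi-abelian subvarieties over $\C$. See also \cite{An3}.
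\end{itemize}

We call the objects of $\Nc_1$ simply $1$-motives. Such an $F$ has a weight filtration by subobjects. The graded pieces in weights $0,1,2$ are a sum of copies of $\one$, the motive $H^1(A)$ of the abelian part, and a sum of copies of $\Lef$. The Cartier dual $F^*\in\Nc_1$ satisfies $H(F^*)=\Hom(H(F),H(\Lef))$.

\subsection{Formal Coefficients}

\begin{defn}
Let $\Ah$ be the $\Q$-vector space generated by symbols $[N,\sigma,v]$ with $N\in\Nc$, $\sigma\in H(N)^\vee$, $v\in H(N)$. The symbols are bilinear and satisfy
\[ [N,f^*\sigma,v]=[N',\sigma,f v] \]
for every morphism $f:N\to N'$. The tensor product makes $\Ah$ a commutative algebra. We write $C(N)$ for the span of the symbols $[N,\sigma,v]$ and $\Ah(N)$ for the subalgebra generated by $C(N)$. We put $L=[\Lef,e^\vee,e]$ for a basis $e$ of $H(\Lef)$.
\end{defn}

This is Nori's bialgebra, and $\Nc$ is its category of finite dimensional comodules \cite{HMS}. We have
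\[ C(N\oplus N')=C(N)+C(N'),\qquad C(N\otimes N')=C(N)\,C(N'), \]
and $C(N')\subset C(N)$ whenever $N'$ is a subquotient of a sum of copies of $N$.

Let $\mathcal G$ be the Tannaka group of the category of mixed $\Q$-Hodge structures. Its image in $\mathrm{GL}(H(N))$ is the connected group $\MT(N)$. We obtain an algebra homomorphism
\[ \rho:\Ah\to\Oh(\mathcal G),\qquad \rho[N,\sigma,v](g)=\sigma(gv). \]
It maps $\Ah(N)$ into $\Oh(\MT(N))$. The character $\chi=\rho(L)$ is a unit.

\begin{lemma}\label{lem:crit}
The map $\rho$ is injective on $C(N)$ if and only if, for all $r$, every mixed Hodge substructure of $H(N^r)$ is the realisation of a subobject. In particular, $\rho$ is injective on $C(F)$ for every $F\in\Nc_1$.
\end{lemma}

\begin{proof}
Assume the condition on substructures. An element of $C(N)$ is a single symbol $[N^r,\sigma,v]$. If $\rho$ kills it, then $\sigma$ vanishes on the substructure generated by $v$. This is $H(N')$ for a subobject $N'$, and the symbol equals $[N',0,v]=0$.

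Conversely, let $\rho$ be injective and let $S\subset H(N^r)$ be a substructure. Then $[N^r,\sigma,v]=0$ for $v\in S$ and $\sigma\in S^\perp$. So $S$ is a subcomodule. The last assertion is (N3).
\end{proof}

\subsection{Formal Periods}

The algebra $\Pf^\eff$ has the same description as $\Ah$, with $v$ taken in $H_\dR(N)$; see \cite[Section~13.1]{HMS} and \cite[Section~A.4]{HW}. Let $R(N)\subset\Pf^\eff$ be the $\Qbar$-algebra generated by the formal periods of $N$.

The period isomorphism is an isomorphism of tensor functors. It therefore induces an isomorphism of algebras
\begin{equation}\label{eq:comp}
\Pf^\eff\otimes_\Qbar\C\;\cong\;\Ah\otimes_\Q\C .
\end{equation}
It identifies the complex span of the formal periods of $N$ with $C(N)_\C$, hence $R(N)_\C$ with $\Ah(N)_\C$. It maps $\varpi$ to $2\pi i\,L$.

\section{Abelian Varieties}\label{sec:ab}

\subsection{Hodge Classes}

\begin{prop}\label{prop:hodge}
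Let $X$ be an abelian variety over $\Qbar$. Every morphism of Hodge structures $H(\Lef^{\otimes w})\to H^{2w}(X)$ is a morphism in $\Nc$.
\end{prop}

\begin{proof}
Call a Hodge class \emph{good} if the corresponding map is a morphism in $\Nc$. Good classes are stable under linear combinations and pull-back. The class of a cycle $Z$ is good: apply (N1) to $Z\times\Pe^w$ on $X\times\Pe^w$.

Let $\mathcal X\to S$ be an abelian scheme over a smooth connected $\Qbar$-variety and $s,t\in S(\Qbar)$. Let $c_s$, $c_t$ be the restrictions of a class in $H^{2w}(\mathcal X)$ to the two fibres. We say that $c_s$ and $c_t$ are \emph{linked}. The restriction maps $r_s$ and $r_t$ are morphisms in $\Nc$. Both factor on the singular realisation through the space of flat sections over $S$, which injects into each fibre. So they have the same kernel, and we get an isomorphism $\mathrm{im}(r_t)\cong\mathrm{im}(r_s)$ in $\Nc$ which maps $c_t$ to $c_s$. Hence $c_s$ is good if $c_t$ is.

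We now use the three steps of the proof of Deligne's theorem, in Andr\'e's form.
\begin{enumerate}
\item A Hodge class on $X$ is linked to a Hodge class on an abelian variety with complex multiplication \cite[Proposition~6.1]{De2}.
\item Such a class is a sum of pull-backs of Weil classes on abelian varieties of split Weil type with complex multiplication \cite{An2}.
\item Such a Weil class is linked to a Hodge class on an abelian variety isogenous to a power of an elliptic curve, which we may choose over $\Qbar$ \cite[proof of Theorem~4.8]{De2}.
\end{enumerate}
The last class is a polynomial in divisor classes, hence good.

The references give flat sections of families over $\C$. A flat section comes from a class on the total space, because the Leray spectral sequence degenerates. In each step the two marked fibres are defined over $\Qbar$. Spread out the family over a connected $\Qbar$-variety, keeping these two fibres constant, and shrink until the configuration is topologically locally trivial. Parallel transport to a $\Qbar$-point does not change the classes on the constant fibres. This gives links over $\Qbar$.
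\end{proof}

\subsection{Complete Periods}

Let $A\neq0$ be an abelian variety over $\Qbar$ and $h=H^1(A)$. By the K\"unneth formula, $h^{\otimes w}$ is a subobject of $H^w(A^w)$. A polarisation and Proposition~\ref{prop:hodge} give an embedding $\Lef\hookrightarrow h\otimes h$. In particular $L\in C(h)^2$.

Restriction to a smooth complete intersection curve $Y\subset A$, embedded diagonally in $A\times A$, gives a morphism
\[ \psi:h\otimes h\to H^2(Y)\cong\Lef. \]
Its realisation is a perfect pairing by the Hard Lefschetz Theorem. We put
\[ C_0=C(\one\oplus h\oplus\Lef)\subset\Ah(h), \]
and write $C_0^d$ for the span of products of $d$ elements of $C_0$. These spaces increase with $d$ and exhaust $\Ah(h)$.

\begin{prop}\label{prop:pure}
Let $y\in C_0^d$ with $\rho(y)=0$. Then $L^dy=0$. If $A$ satisfies \textup{(H)}, then $y=0$.
\end{prop}

\begin{proof}
We first reduce to a single tensor power. The space $C_0^d$ is the sum of the $L^bC(h^{\otimes a})$ with $a+b\leq d$. Write $y=\sum y_w$, collecting the terms with $a+2b=w$. The function $\rho(y_w)$ is homogeneous of degree $w$ under the weight cocharacter, so $\rho(y_w)=0$ for every $w$. Since $L\in C(h^{\otimes2})$, we can write $y_w=L^by'$ with $y'\in C(h^{\otimes a})$ for a single $a\leq d$. As $\chi$ is a unit, $\rho(y')=0$. So we may assume $y\in C(h^{\otimes a})$.

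The Hodge structure on $h^{\otimes a}$ is semi-simple. Hence substructures of its powers are images of matrices of endomorphisms. Let $u$ be an endomorphism of this Hodge structure.

Assume (H). Extend $u$ by zero to the other K\"unneth components of $H^a(A^a)$. It is then given by a Hodge class on $A^a\times A^a$, which is algebraic. By (N1), $u$ is a morphism in $\Nc$. Lemma~\ref{lem:crit} gives $y=0$.

In general, let $\psi_a:h^{\otimes a}\otimes h^{\otimes a}\to\Lef^{\otimes a}$ be the pairing induced by $\psi$. It is perfect, so there is a morphism of Hodge structures $c_u:\Lef^{\otimes a}\to h^{\otimes a}\otimes h^{\otimes a}$ for which the composition
\[ \Lef^{\otimes a}\otimes h^{\otimes a}\xrightarrow{c_u\otimes\id}h^{\otimes a}\otimes h^{\otimes a}\otimes h^{\otimes a}\xrightarrow{\id\otimes\psi_a}h^{\otimes a}\otimes\Lef^{\otimes a} \]
is $e\otimes v\mapsto u(v)\otimes e$. By Proposition~\ref{prop:hodge} applied to $A^{2a}$, the map $c_u$ is a morphism in $\Nc$. Hence so is every Hodge endomorphism of $h^{\otimes a}\otimes\Lef^{\otimes a}$. By Lemma~\ref{lem:crit}, $\rho$ is injective on $L^aC(h^{\otimes a})$. Thus $L^ay=0$.
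\end{proof}

\section{The Algebra of a $1$-Motive}\label{sec:one}

Let $F\in\Nc_1$ have abelian part $A\neq0$. We keep the notation $h$ and $C_0$.

\subsection{An Enlargement}

Put
\[ N=\one\oplus h\oplus W_1F\oplus W_1F^*. \]
This is a $1$-motive with weights $0$ and $1$, and $\Gr_1N\cong h^3$. By Proposition~\ref{prop:hodge}, the space $T$ of Hodge classes in $H(\Gr_1N\otimes\Gr_1N)$ is the realisation of a subobject isomorphic to a non-zero sum of copies of $\Lef$. Let
\[ E\subset N\otimes N \]
be the preimage of this subobject.

\begin{lemma}\label{lem:E}
The motive $E$ is a $1$-motive.
\end{lemma}

\begin{proof}
The kernel $E'$ of $N\otimes N\to\Gr_1N\otimes\Gr_1N$ is a quotient of $(W_0N\otimes N)\oplus(N\otimes W_0N)$, which is a sum of copies of $N$. So $E'\in\Nc_1$. The quotient $E/E'$ is a sum of copies of $\Lef$. By (N2), $\Nc_1$ is closed under extensions in $\Nc$.
\end{proof}

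\begin{defn}
We put $\widehat F=F\oplus N\oplus E\in\Nc_1$.
\end{defn}

We have $C_0\subset C(N\oplus E)$. The Hodge structures of $h$, $\Lef$, $F^*$, $N$ and $E$ lie in the Tannaka category generated by $H(F)$. Hence $\MT(\widehat F)=\MT(F)$. We denote this group by $G$.

\begin{rem}
The motive $E$ is a form of the deficient extensions of Jacquinot and Ribet \cite{JR}. Their effect on the Mumford--Tate group was studied by Bertrand \cite{Be} and Bertolin \cite{Bn}. What matters here is that $E$ embeds into $N\otimes N$ in the \emph{effective} category.
\end{rem}

\subsection{Coordinates on the Mumford--Tate Group}

The unipotent radical $U$ of $G$ is the kernel of the action on $\Gr H(F)$; see \cite{An1}. Fix a Levi subgroup $G_0$ over $\Q$. It contains the weight cocharacter in its centre. This splits the weight filtrations into $G_0$-stable pieces
\[ H(F)=H_0\oplus H_1\oplus H_2,\qquad H(N)=W\oplus V,\qquad \mathrm{Lie}(U)=\uu_{-1}\oplus\uu_{-2}. \]
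Here $W$ has weight $0$ and $V$ has weight $1$. The group $G_0$ acts trivially on $H_0$ and $W$, and by $\chi$ on $H_2$. The space $T$ is the $\chi$-eigenspace of $V\otimes V$, and $H(E)=H(E')\oplus T$. Linear forms on a summand are extended by zero.

Every element of $G$ is uniquely of the form
\[ g=g_0\exp(a+b),\qquad g_0\in G_0,\ a\in\uu_{-1},\ b\in\uu_{-2}. \]
This identifies $G$ with $G_0\times\uu_{-1}\times\uu_{-2}$ as a variety. The action is given by
\begin{align}
gv&=g_0v+av &&\text{for $v\in V$ or $v\in H_1$},\label{eq:act1}\\
gv&=\chi(g_0)v+g_0(av)+\left(bv+\tfrac12a^2v\right) &&\text{for $v\in H_2$}.\label{eq:act2}
\end{align}

\begin{lemma}\label{lem:pi}
The $G_0$-equivariant map
\[ p:V\otimes W^\vee\to\uu_{-1}^\vee,\qquad v\otimes\tau\mapsto\bigl(a\mapsto\tau(av)\bigr), \]
is surjective.
\end{lemma}

\begin{proof}
An element $a\in\uu_{-1}$ is determined by the maps $H_1\to H_0$ and $H_2\to H_1$ which it induces. The first is its action on $H(W_1F)$. The second is, up to sign, the transpose of its action on $H(W_1F^*)$. Hence $\uu_{-1}\to\Hom(V,W)$ is injective, and $p$ is its dual.
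\end{proof}

The next lemma contains the quadratic relations.

\begin{lemma}\label{lem:quad}
Let $v\in H_2$, $\sigma\in H_1^\vee$ and $\tau\in H_0^\vee$. The functions
\[ g\mapsto\sigma(g_0(av))\qquad\text{and}\qquad g\mapsto\tau(a^2v) \]
belong to $\rho(C(E))$.
\end{lemma}

\begin{proof}
Let $v',v''\in V$, $\sigma'\in V^\vee$ and $\tau',\tau''\in W^\vee$. By \eqref{eq:act1},
\begin{align}
(\sigma'\otimes\tau'')\bigl(g(v'\otimes v'')\bigr)&=\sigma'(g_0v')\,\tau''(av''),\label{eq:q1}\\
(\tau'\otimes\tau'')\bigl(g(v'\otimes v'')\bigr)&=\tau'(av')\,\tau''(av'').\label{eq:q2}
\end{align}

We view $H_1$ as a direct summand of the $G_0$-module $V$. The map $a\mapsto av$ is an element of $V\otimes\uu_{-1}^\vee$ on which $G_0$ acts by $\chi$. As $G_0$ is reductive, it lifts along the surjection $\id\otimes p$ to a $\chi$-eigenvector in $V\otimes V\otimes W^\vee$. Such a vector has the form $\sum_jt_j\otimes\tau_j$ with $t_j\in T$. By \eqref{eq:q1},
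\[ \sigma(g_0(av))=\sum_j(\sigma\otimes\tau_j)(gt_j). \]
The right hand side lies in $\rho(C(E))$ because $t_j\in H(E)$.

The bilinear form $(a,a')\mapsto\tau(aa'v)$ is a $\chi$-eigenvector in $\uu_{-1}^\vee\otimes\uu_{-1}^\vee$. It lifts along $p\otimes p$ to an element $\sum_jt'_j\otimes\tau'_j\otimes\tau''_j$ of $T\otimes W^\vee\otimes W^\vee$. Putting $a'=a$ and using \eqref{eq:q2} we get
\[ \tau(a^2v)=\sum_j(\tau'_j\otimes\tau''_j)(gt'_j).\qedhere \]
\end{proof}

\subsection{The Structure Theorem}

\begin{prop}\label{prop:gen}
There are elements $x_1,\dots,x_m,z_1,\dots,z_n\in C(\widehat F)$ such that
\begin{enumerate}
\item the $\rho(x_i)$ are a basis of $\uu_{-1}^\vee$ and the $\rho(z_j)$ are a basis of $\uu_{-2}^\vee$;
\item $C(\widehat F)\subset C_0\cdot\Q[x_1,\dots,x_m,z_1,\dots,z_n]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:E} and \ref{lem:crit}, $\rho$ is injective on $C(\widehat F)$. So \emph{linear} identities between elements of $C(\widehat F)$ can be checked on $G$.

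By \eqref{eq:act1} we have $\rho[N,\tau,v]=p(v\otimes\tau)$ for $\tau\in W^\vee$ and $v\in V$. By Lemma~\ref{lem:pi}, the span $X$ of these symbols is mapped isomorphically onto $\uu_{-1}^\vee$. Let $x_1,\dots,x_m$ be a basis of $X$. The remaining coefficients of $N$ are constants or coefficients of $h$, so
\[ C(N)\subset C_0+X. \]

Next consider a symbol $[E,\lambda,t]$. If $t\in H(E')$, it lies in $C(E')\subset C(N)$. Let $t\in T$. We extend $\lambda$ to $H(N)\otimes H(N)$ and decompose it. A component in $V^\vee\otimes V^\vee$ vanishes on $H(E')$, so it contributes an element of $C(E/E')=\Q L$. Each other component has a tensor factor in $W^\vee$. By functoriality for $E\subset N\otimes N$, it contributes an element of $C(N)\,X$. Hence
\[ C(E)\subset C(N)+\Q L+C(N)\,X\subset C_0\cdot\Q[x_1,\dots,x_m]. \]

It remains to treat $F$. We read off its coefficients from \eqref{eq:act1} and \eqref{eq:act2}, and use Lemma~\ref{lem:quad}. They all lie in $\rho(C(N\oplus E))$, except possibly
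\[ \rho[F,\tau,v](g)=\tau(bv)+\tfrac12\tau(a^2v),\qquad \tau\in H_0^\vee,\ v\in H_2. \]
Here the second summand lies in $\rho(C(E))$. The linear forms $b\mapsto\tau(bv)$ span $\uu_{-2}^\vee$, because $\uu_{-2}\subset\Hom(H_2,H_0)$. So there are $z_1,\dots,z_n\in C(\widehat F)$ mapping to a basis of $\uu_{-2}^\vee$, and
\[ C(F)\subset C(N\oplus E)+\textstyle\sum_j\Q z_j.\qedhere \]
\end{proof}

\begin{thm}[Structure Theorem]\label{thm:structure}
Let $F$ be a $1$-motive over $\Qbar$ with abelian part $A\neq0$. Let $J$ be the kernel of $\rho$ on $\Ah(\widehat F)$.
\begin{enumerate}
\item The ideal $J$ is generated by $J\cap\Ah(h)$.
\item If $f\in J\cap C(\widehat F)^d$, then $L^df=0$. In particular, $J$ is the ideal of elements killed by a power of $L$.
\item If $A$ satisfies \textup{(H)}, then $J=0$, and $\Ah(\widehat F)$ is a polynomial algebra over $\Ah(h)$ in $\dim U$ variables.
\end{enumerate}
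\end{thm}

\begin{proof}
Let $f\in C(\widehat F)^d$. By Proposition~\ref{prop:gen} we can write
\[ f=\sum_{\mu,\nu}c_{\mu\nu}\,x^\mu z^\nu,\qquad c_{\mu\nu}\in C_0^d. \]
The $\rho(c_{\mu\nu})$ are functions of $g_0$ alone. The $\rho(x_i)$ and $\rho(z_j)$ are coordinates on the other two factors of $G_0\times\uu_{-1}\times\uu_{-2}$. So $\rho(f)=0$ if and only if $\rho(c_{\mu\nu})=0$ for all $\mu,\nu$. This gives (1). Assertions (2) and (3) now follow from Proposition~\ref{prop:pure}. For the last part of (2), recall that $\rho(L)$ is a unit.
\end{proof}

The fullness question of \cite[Section~A.3]{HW} therefore has a positive answer for these motives.

\begin{cor}
Assume that $A$ satisfies \textup{(H)}. Consider the smallest full subcategory of $\Nc$ which contains $F$ and is closed under sums, tensor products and subquotients. Its functors to mixed Hodge structures and to non-effective Nori motives are fully faithful, with image closed under subquotients.
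\end{cor}

\begin{proof}
Each of its objects has coefficients in $\Ah(\widehat F)$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:crit}, all Hodge substructures come from subobjects. Applied to the graph of a morphism, this gives fullness. The Hodge realisation factors through a faithful exact functor on non-effective motives, so the same holds for them.
\end{proof}

\section{The Period Conjecture}\label{sec:kz}

\begin{thm}\label{thm:kz}
Let $F$ be a $1$-motive over $\Qbar$ with abelian part $A\neq0$, and assume that $F$ satisfies \eqref{eq:G}. Let $f$ be a polynomial of degree at most $d$ in the formal periods of $F$ with $\ev(f)=0$. Then $\varpi^df=0$. If $A$ satisfies \textup{(H)}, then $f=0$.
\end{thm}

\begin{proof}
Put $R=R(\widehat F)$. Let $I\subset R$ be the ideal of elements killed by a power of $\varpi$. Forming this ideal commutes with extension of the ground field. By Theorem~\ref{thm:structure}(2), the isomorphism \eqref{eq:comp} maps $I_\C$ onto $J_\C$. Hence
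\[ (R/I)_\C\cong\bigl(\Ah(\widehat F)/J\bigr)_\C\subset\Oh(G_\C). \]
As $G$ is connected, $R/I$ is a finitely generated integral domain of dimension at most $\dim G$.

Since $2\pi i\neq0$, the map $\ev$ factors through $R/I$. By \eqref{eq:G} its image has dimension at least $\dim G$. A proper quotient of a finitely generated integral domain has smaller dimension. So $I$ is the kernel of $\ev$ on $R$.

It follows that \eqref{eq:comp} maps $f$ into
\[ J_\C\cap\bigl(C(\widehat F)^d\bigr)_\C=\bigl(J\cap C(\widehat F)^d\bigr)_\C. \]
Both assertions now follow from Theorem~\ref{thm:structure}.
\end{proof}

This proves parts (1) and (2) of Theorem~\ref{thm:main}. If the abelian part is zero, we first add the motive $H^1$ of an elliptic curve. Elliptic curves satisfy (H).

\section{Mixed Tate Motives}\label{sec:tate}

Let $K\subset\Qbar$ be a number field, which we may assume to contain $i$. Mixed Tate motives over $K$ form a Tannaka category inside Voevodsky's category of geometric motives \cite{Le,DG}. We use the cohomological normalisation and call such a motive \emph{effective} if its weights are non-negative.

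The functor in (N1) restricts to an exact tensor functor $r$ from effective mixed Tate motives to $\Nc$. The formal periods of an effective $M$ are those of $r(M)$. They include formal versions of all multiple zeta values \cite{DG}.

Let $G_M$ be the Tannaka group of $M$ for the singular realisation. By Soul\'e's theorem, the \'etale Chern class maps on $K_{2n-1}(K)\otimes\Q_2$ are injective \cite{So,DF}. We use its standard consequence that the image of Galois is Zariski dense in $G_M\otimes\Q_2$; see \cite{DG,HM}.

\begin{thm}\label{thm:tate}
Assume \textup{(O1)} and \textup{(O2)}. Let $F$ be a $1$-motive whose abelian part satisfies \textup{(H)}, and let $M$ be an effective mixed Tate motive. Then $\ev$ is injective on $R(F\oplus r(M))$.
\end{thm}

\begin{proof}
We may assume that the abelian part is non-zero and that the Lefschetz motive is a summand of $M$. Then $G_M=\Gm\ltimes\exp(\mathfrak n)$, where $\chi$ is the coordinate on $\Gm$ and $\mathfrak n=\bigoplus_{j\geq1}\mathfrak n_{-2j}$. We write its elements as $t\exp(c)$. Every coefficient of an effective representation is a polynomial in $\chi(t)$ and $c$.

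Conversely, consider the functions invariant under left translation by $\Gm$. They form the algebra $\mathrm{Sym}(\mathfrak n^\vee)$. It is stable under right translation and has non-negative weights. So a linear form $\xi\in\mathfrak n_{-2j}^\vee$ generates an effective representation $M_\xi$ with weights at most $2j$, and $\xi$ is a coefficient of $M_\xi$. Thus the coefficients of effective representations span exactly $\Q[\chi]\otimes\mathrm{Sym}(\mathfrak n^\vee)$.

Sending a coefficient to its symbol defines an algebra homomorphism
\[ \theta:\Q[\chi]\otimes\mathrm{Sym}(\mathfrak n^\vee)\to\Ah. \]
It is well-defined by the first argument in the proof of Lemma~\ref{lem:crit}, because subrepresentations of effective representations are effective.

Choose a homogeneous basis of $\mathfrak n^\vee$ and add all the corresponding $M_\xi$ to $M$. This does not change $G_M$, and now $\Ah(r(M))$ is the image of $\theta$. For $\xi\in\mathfrak n_{-2}^\vee$ the motive $r(M_\xi)$ is an extension of copies of $\Lef$ by copies of $\one$. By (N2) it is a $1$-motive, and we add it to $F$. The abelian part does not change. Let $\xi_1,\dots,\xi_s$ be the remaining basis vectors, so that $s=\dim\bigoplus_{j\geq2}\mathfrak n_{-2j}$.

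Put $Q=\widehat F\oplus r(M)$. The algebra $\Ah(Q)$ is generated over $\Ah(\widehat F)$ by $\theta(\xi_1),\dots,\theta(\xi_s)$. By \eqref{eq:comp}, $R(Q)_\C$ is a quotient of
\[ B=\Ah(\widehat F)_\C[Y_1,\dots,Y_s]. \]
By Theorem~\ref{thm:structure}(3), $B$ is a finitely generated integral domain of dimension at most $\dim\MT(F)+s$.

For the lower bound let $\mathfrak g$ be the Lie algebra of $G_2(Q)$. It surjects onto the Lie algebras of $G_2(\widehat F)$ and of $G_M\otimes\Q_2$. Choose a Frobenius element at a place of good reduction of a field of definition. Let $\mathfrak g'\subset\mathfrak g$ be the sum of its generalised eigenspaces of weight at most $-4$. The endomorphisms of the realisation of $\widehat F$ have weights at least $-2$, so $\mathfrak g'$ acts trivially on $\widehat F$. On the other hand, $\mathfrak g'$ surjects onto $\bigoplus_{j\geq2}\mathfrak n_{-2j}\otimes\Q_2$. With (O1), (O2) and \cite{Jo} we obtain
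\[ \td(Q)\geq\dim\mathfrak g\geq\dim G_2(\widehat F)+s=\dim\MT(F)+s\geq\dim B. \]

Since $\dim R(Q)\geq\td(Q)$, the surjection $B\to R(Q)_\C$ is an isomorphism. Hence $R(Q)$ is an integral domain of dimension $\td(Q)$, and $\ev$ is injective on it.
\end{proof}

A relation involves only finitely many motives. So this proves part (3) of Theorem~\ref{thm:main}.

\section{The Classical Cases}

\subsection{Curves Satisfying the Hypothesis}\label{ssec:classical}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
A relation involves finitely many curves. By Theorem~\ref{thm:main}(3) it suffices to show that the product of their Jacobians satisfies (H).

Up to isogeny this product is $X\times Y$, where $Y$ has complex multiplication and no simple factor of $X$ has. Each simple factor of $X$ has dimension at most $2$ or Mumford--Tate group $\mathrm{GSp}_{2g}$. Such a factor is not of type IV, and the Hodge classes on its powers are polynomials in divisor classes; see \cite{MZ}. By Hazama's theorem \cite{Haz}, the latter property passes to products of abelian varieties without factors of type IV. So $X$ satisfies (H). By (O3), so does $Y$.

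The Hodge group of $X$ is semi-simple and that of $Y$ is a torus. Hence the Hodge group of $X\times Y$ is their product. Every Hodge class on $X^n\times Y^n$ is therefore a sum of products of Hodge classes on the two factors, and so is algebraic.
\end{proof}

Values of the Beta function at rational arguments are periods of Fermat curves, whose Jacobians have complex multiplication. They fall under item (2) of the corollary.

\subsection{Integrals over Cubes}\label{ssec:cube}

Let $\Oh_{\mathrm{alg}}$ be the union over all $n$ of the spaces of functions which are holomorphic near the closed unit polydisc in $\C^n$ and algebraic over $\Q(z_1,\dots,z_n)$. Such a function is regular on a scheme which is \'etale over $\mathbb A^n_\Q$ and contains the polydisc. Its integral over $[0,1]^n$ therefore defines an effective formal period over $\Q$. By Ayoub \cite[Proposition~11]{Ay}, the kernel of this map is spanned by the elements
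\[ \frac{\partial g}{\partial z_j}-g|_{z_j=1}+g|_{z_j=0},\qquad g\in\Oh_{\mathrm{alg}}. \]

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
These elements have integral zero, which gives one implication.

For the other, let $\tilde\alpha_i$ be the formal period of $\int_0^1f_i\,dz$ on the curve with function field $\Qbar(z,f_i)$. By the definition of the product, the formal period of $\int\Phi$ is a polynomial in the $\tilde\alpha_i$. If its value is zero, it vanishes in $\Pf^\eff$ by Corollary~\ref{cor:classical}.

The finitely many relations which express this vanishing are defined over a number field. We view the varieties in them as varieties over $\Q$. This shows that the formal period vanishes over $\Q$ as well, and Ayoub's result applies.
\end{proof}

\begin{rem}
For functions $f_i$ of arbitrary genus the same proof applies to
\[ \Phi(z_1,\dots,z_d)\prod_{j=d+1}^{2d}\frac{1}{z_j^2+3}. \]
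Indeed, $\int_0^1dz/(z^2+3)=\pi/(6\sqrt3)$. By \cite[Theorem~13.3]{HW}, its formal period is an algebraic multiple of $\varpi$. We then use Theorem~\ref{thm:main}(1).
\end{rem}

\begin{thebibliography}{HMS}

\bibitem[An1]{An1} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[An2]{An2} Y. Andr\'e, \emph{Une remarque \`a propos des cycles de Hodge de type CM}, S\'eminaire de Th\'eorie des Nombres, Paris 1989--90, Progr. Math. 102, 1992.

\bibitem[An3]{An3} Y. Andr\'e, \emph{A note on $1$-motives}, Int. Math. Res. Not. (2021).

\bibitem[Ay]{Ay} J. Ayoub, \emph{Periods and the conjectures of Grothendieck and Kontsevich--Zagier}, Eur. Math. Soc. Newsl. 91 (2014).

\bibitem[ABV]{ABV} J. Ayoub and L. Barbieri-Viale, \emph{Nori $1$-motives}, Math. Ann. 361 (2015).

\bibitem[Bn]{Bn} C. Bertolin, \emph{The Mumford--Tate group of $1$-motives}, Ann. Inst. Fourier 52 (2002).

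\bibitem[Be]{Be} D. Bertrand, \emph{Relative splitting of one-motives}, Contemp. Math. 210, 1998.

\bibitem[De1]{De1} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[De2]{De2} P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[DG]{DG} P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[DF]{DF} W. Dwyer and E. Friedlander, \emph{Algebraic and \'etale $K$-theory}, Trans. Amer. Math. Soc. 292 (1985).

\bibitem[HM]{HM} R. Hain and M. Matsumoto, \emph{Weighted completion of Galois groups and Galois actions on the fundamental group of $\Pe^1-\{0,1,\infty\}$}, Compositio Math. 139 (2003).

\bibitem[Har]{Har} D. Harrer, \emph{Comparison of the categories of motives defined by Voevodsky and Nori}, thesis, Freiburg, 2016.

\bibitem[Haz]{Haz} F. Hazama, \emph{Algebraic cycles on nonsimple abelian varieties}, Duke Math. J. 58 (1989).

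\bibitem[HMS]{HMS} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[HW]{HW} A. Huber and G. W\"ustholz, \emph{Transcendence and linear relations of $1$-periods}, Cambridge University Press, 2022; arXiv:1805.10104.

\bibitem[Is]{Is} \emph{Odd Ising periods and their algebraic relations}, arXiv:2612.33855.

\bibitem[JR]{JR} O. Jacquinot and K. Ribet, \emph{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory 25 (1987).

\bibitem[Jo]{Jo} P. Jossen, \emph{On the Mumford--Tate conjecture for $1$-motives}, Invent. Math. 195 (2014).

\bibitem[KZ]{KZ} M. Kontsevich and D. Zagier, \emph{Periods}, in: Mathematics unlimited -- 2001 and beyond, Springer, 2001.

\bibitem[Le]{Le} M. Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in: Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

\bibitem[Mi]{Mi} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

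\bibitem[MZ]{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999).

\bibitem[O1]{O1} OpenAI, \emph{Monodromy and algebraic relations among periods}, preprint, December 11, 2026.

\bibitem[O2]{O2} OpenAI, \emph{The Mumford--Tate conjecture for abelian varieties}, preprint, December 11, 2026.

\bibitem[O3]{O3} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026.

\bibitem[SOW]{SOW} E. C. Sert\"oz, J. Ouaknine and J. Worrell, \emph{Computing transcendence and linear relations of $1$-periods}, arXiv:2505.20397.

\bibitem[So]{So} C. Soul\'e, \emph{On higher $p$-adic regulators}, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[Vo]{Vo} V. Voevodsky, \emph{Triangulated categories of motives over a field}, Ann. of Math. Stud. 143, 2000.

\bibitem[Xi]{Xi} Li Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

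\end{thebibliography}
\end{document}
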